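\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{An elementary approach to NLS in $M_{2,q}^{s}(\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pattakos' theorems on the cubic nonlinear Schr\"odinger equation in
the modulation spaces $M_{2,q}^{s}(\R)$, $1\leq q\leq 2$, $s\geq 0$: existence and Lipschitz
dependence of weak solutions in the extended sense, and unconditional uniqueness in the range
where the space embeds in $L^{3}(\R)$. The data are factored into a weight and an $L^{2}$
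function. This reduces the nonlinear estimate, for all $q$ and $s$ at once, to the $L^{6}$
Strichartz inequality. Neither normal forms nor interpolation spaces are used.
\end{abstract}

\maketitle

\section{introduction and main results}

The subject of this note is the initial value problem
\begin{equation}
\label{nls}
\begin{cases}
iu_{t}-u_{xx}\pm|u|^{2}u=0, & (t,x)\in(0,T)\times\R,\\
u(0,x)=u_{0}(x), & x\in\R,
\end{cases}
\end{equation}
for $u_{0}$ in one of Feichtinger's modulation spaces $M_{2,q}^{s}(\R)$ \cite{Fei}, where
$1\leq q\leq2$ and $s\geq0$. Pattakos \cite{Pat} constructed local solutions for all these
exponents and proved their unconditional uniqueness in part of the range. Our aim is to obtain
both results by a short and self-contained argument.

We begin with the earlier work. When $q=1$ or $s>1-\frac1q$ the space is an algebra and Picard
iteration applies directly \cite{BO}. In $L^{2}=M_{2,2}^{0}$ wellposedness is due to Tsutsumi
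\cite{Tsu}, and unconditional uniqueness in $H^{s}=M_{2,2}^{s}$, $s\geq\frac16$, to Kato
\cite{Kato}. For $2<q<\infty$ see Guo \cite{Guo} and Oh and Wang \cite{OW}. The proof in
\cite{Pat} adapts the infinite sequence of normal form reductions of Guo, Kwon and Oh
\cite{GKO}, with its ordered trees and divisor bounds; related schemes on the line are found in
\cite{CHKP,KOY}. The simplest previous construction of solutions that we know of is that of
Klaus \cite[Section 4.1]{Kla}, which is written for $s=0$ and covers other spaces $M_{p,q}$ as
well. It combines the homogeneous and inhomogeneous Strichartz estimates in $L^{2}$ with the
algebra property at $q=1$, by means of the multilinear complex interpolation theorem and the
interpolation theory of modulation spaces and of mixed norm spaces.

Let $\hat f$ be the unitary Fourier transform of $f$, let $Q_{k}=[k-\frac12,k+\frac12)$ for
$k\in\Z$, and let $\Box_{k}$ be the Fourier multiplier with symbol $\one_{Q_{k}}$. With
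$\langle k\rangle=(1+k^{2})^{1/2}$, the space $M=M_{2,q}^{s}(\R)$ is the Banach space with norm
\[
\|f\|_{M}=\Big(\sum_{k\in\Z}\langle k\rangle^{sq}\|\Box_{k}f\|_{2}^{q}\Big)^{1/q}.
\]
By Plancherel's theorem, the customary smooth cutoffs give an equivalent norm. In our range of
exponents $\|f\|_{2}\leq\|f\|_{M}$. Since $\mathcal N(u)=|u|^{2}u$ need not be locally
integrable for $u\in C([0,T];M)$, solutions are understood in the following sense, which
originates with Christ \cite{Chr} and is the one used in \cite{Pat}.

\begin{definition}
\label{weak}
Fourier multipliers $T_{N}$, $N\in\mathbb N$, form a sequence of Fourier cutoff operators if
their symbols are compactly supported, are uniformly bounded, and tend to $1$ pointwise. A
function $u\in C([0,T];M)$ with $u(0)=u_{0}$ is a weak solution of \eqref{nls} in the extended
sense if there is a distribution $w$ on $(0,T)\times\R$ such that
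\begin{itemize}
\item $\mathcal N(T_{N}u)\to w$ as distributions, for every sequence of Fourier cutoff
operators;
\item $iu_{t}-u_{xx}\pm w=0$ as distributions.
\end{itemize}
\end{definition}

Here are the two results of \cite{Pat} that we reprove.

\begin{theorem}
\label{exist}
Let $1\leq q\leq2$ and $s\geq0$. There is $c=c(q,s)>0$ such that, for every $R>0$ and every
$u_{0}\in M$ with $\|u_{0}\|_{M}\leq R$, problem \eqref{nls} has a weak solution in the
extended sense $u\in C([0,T];M)$ with $T=cR^{-4}$. The solutions $u,\tilde u$ associated with
two such data $u_{0},\tilde u_{0}$ satisfy
\[
\sup_{0\leq t\leq T}\|u(t)-\tilde u(t)\|_{M}\leq2\|u_{0}-\tilde u_{0}\|_{M}.
\]
\end{theorem}

\begin{theorem}
\label{unique}
Suppose that $1\leq q\leq\frac32$ and $s\geq0$, or that $\frac32<q\leq2$ and
$s>\frac23-\frac1q$, or that $(q,s)=(2,\frac16)$. Then, for any $T>0$ and $u_{0}\in M$, problem
\eqref{nls} has at most one weak solution in the extended sense in $C([0,T];M)$.
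\end{theorem}

Theorem \ref{exist} rests on one estimate for the product of three free waves, Proposition
\ref{tri}. To prove it we write each datum, on the Fourier side, as a weight that is constant on
the intervals $Q_{k}$ times an $L^{2}$ function. The product of the three weights is bounded by
a single weight that depends only on the output frequency. By positivity this weight can be
pulled out of the $L^{2}_{t,x}$ norm, and what is left is the $L^{6}$ Strichartz inequality. In
comparison with \cite{Kla}, we need no interpolation theory, no algebra property and no
inhomogeneous Strichartz estimate. Moreover, $s>0$ costs nothing extra, and the convergence
required in Definition \ref{weak} is immediate.

The ingredients have a history. Describing a convolution algebra as a union of weighted $L^{2}$
spaces is an idea of Beurling \cite{Beu}. Passing to absolute values on the Fourier side is
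routine in multilinear $L^{2}$ estimates; see \cite{Tao} and \cite[Section 4]{CCT}. As far as we
know, what is new here is the combination of these two ideas in the proof of Proposition
\ref{tri}. The step from free waves to Duhamel integrals is the familiar transference principle,
and a norm on the time derivative of the interaction representation was used for NLS by Zhou
\cite{Zhou}. The proof of Theorem \ref{unique} is a standard use of the dispersive estimate, in
the spirit of \cite{Kato}, and we claim no novelty for the method.

We now collect the tools. Throughout, $A\lesssim B$ means $A\leq CB$ with $C$ depending at most
on $q$ and $s$. Let $S(t)=e^{-it\partial_{x}^{2}}$ be the multiplier with symbol
$e^{it\xi^{2}}$. It is an isometry of $M$, and its explicit kernel gives
\begin{equation}
\label{disp}
\|S(t)f\|_{\infty}\leq(4\pi|t|)^{-1/2}\|f\|_{1}.
\end{equation}
By dominated convergence, first on each $Q_{k}$ and then in $k$, multipliers whose symbols are
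uniformly bounded and converge pointwise converge strongly on $M$. So $S(t)$ is strongly
continuous on $M$. For the same reason, and by dominated convergence in $t$, any sequence of
Fourier cutoff operators satisfies
\begin{equation}
\label{cut}
T_{N}h\to h\quad\text{in }L^{p}(I;M)\qquad\text{for }h\in L^{p}(I;M),\quad 1\leq p<\infty,
\end{equation}
on any interval $I$. Finally we need the inequality of Strichartz \cite{Str}. For completeness
we include the proof found in \cite{Fos,HZ}.

\begin{lemma}
\label{str}
$\|S(t)f\|_{L^{6}(\R^{2})}\lesssim\|f\|_{2}$.
\end{lemma}

\begin{proof}
By density we may assume that $\hat f$ has compact support. Put
$F(\xi)=\hat f(\xi_{1})\hat f(\xi_{2})\hat f(\xi_{3})$. On $\R^{3}$ use the coordinates
$\eta=\xi_{1}+\xi_{2}+\xi_{3}$, $\sigma=|\xi|^{2}$ and the angle $\theta$ around the axis
$\R(1,1,1)$, so that $d\xi=\frac1{2\sqrt3}\,d\eta\,d\sigma\,d\theta$. Then
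\[
(S(t)f)^{3}(x)=C\iint_{\sigma>\eta^{2}/3}e^{i(x\eta+t\sigma)}
\Big(\int_{0}^{2\pi}F\,d\theta\Big)\,d\eta\,d\sigma .
\]
By Plancherel's theorem in $(t,x)$ and the Cauchy--Schwarz inequality in $\theta$, the
$L^{2}(\R^{2})$ norm of this function is $\lesssim\|F\|_{L^{2}(\R^{3})}=\|f\|_{2}^{3}$.
\end{proof}

Section 2 has four parts. The trilinear estimate is proved in Subsection 2.1 and transferred to
Duhamel integrals in Subsection 2.2. Theorems \ref{exist} and \ref{unique} are proved in
Subsections 2.3 and 2.4.

\section{proof of the main theorems}

\subsection{The trilinear estimate}

For $f_{1},f_{2},f_{3}\in L^{2}(\R)$ set
\[
\Lambda(f_{1},f_{2},f_{3})=S(t)f_{1}\cdot\overline{S(t)f_{2}}\cdot S(t)f_{3}.
\]
Lemma \ref{str} and H\"older's inequality give
\begin{equation}
\label{L2}
\|\Lambda(f_{1},f_{2},f_{3})\|_{L^{2}(\R^{2})}\lesssim\|f_{1}\|_{2}\|f_{2}\|_{2}\|f_{3}\|_{2}.
\end{equation}
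For $\xi\in\R^{3}$ let $\lambda(\xi)=\xi_{1}-\xi_{2}+\xi_{3}$ and
$\omega(\xi)=\xi_{1}^{2}-\xi_{2}^{2}+\xi_{3}^{2}$, and for $F\in L^{1}(\R^{3})$ let
\[
EF(t,x)=(2\pi)^{-3/2}\int_{\R^{3}}e^{i(x\lambda(\xi)+t\omega(\xi))}F(\xi)\,d\xi .
\]
If the $\hat f_{j}$ have compact support, Fourier inversion shows that
\begin{equation}
\label{rep}
\Box_{n}\Lambda(f_{1},f_{2},f_{3})
=E\Big(\one_{Q_{n}}(\lambda(\xi))\,\hat f_{1}(\xi_{1})\overline{\hat f_{2}(\xi_{2})}
\hat f_{3}(\xi_{3})\Big).
\end{equation}

\begin{lemma}
\label{maj}
If $F,G\in L^{1}(\R^{3})$ and $|F|\leq G$, then
$\|EF\|_{L^{2}(\R^{2})}\leq\|EG\|_{L^{2}(\R^{2})}$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, Fubini's theorem gives
\[
\int_{\R^{2}}|EF|^{2}e^{-\epsilon(t^{2}+x^{2})}\,dt\,dx
=\int_{\R^{3}}\int_{\R^{3}}F(\xi)\overline{F(\xi')}\,
\gamma_{\epsilon}\big(\lambda(\xi)-\lambda(\xi'),\omega(\xi)-\omega(\xi')\big)\,d\xi\,d\xi',
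\]
where $\gamma_{\epsilon}$ is a positive Gaussian. So this quantity does not decrease when $F$ is
replaced by $G$. Let $\epsilon\to0$ and use monotone convergence.
\end{proof}

\begin{proposition}
\label{tri}
For $1\leq q\leq2$ and $s\geq0$ there is $K=K(q,s)>0$ such that
\[
\|\Lambda(f_{1},f_{2},f_{3})\|_{L^{2}(\R;M)}\leq K\|f_{1}\|_{M}\|f_{2}\|_{M}\|f_{3}\|_{M}.
\]
\end{proposition}

\begin{proof}
We may assume that the $\hat f_{j}$ have compact support: such functions are dense in $M$, and
\eqref{L2} identifies the continuous extension with $\Lambda$. We also normalise
$\|f_{j}\|_{M}=1$. Put
\[
b_{j}(k)=\langle k\rangle^{sq}\|\Box_{k}f_{j}\|_{2}^{q},\qquad
B(n)=\sum_{|k_{1}-k_{2}+k_{3}-n|\leq1}b_{1}(k_{1})b_{2}(k_{2})b_{3}(k_{3}),
\]
so that $\sum_{k}b_{j}(k)=1$ and $\sum_{n}B(n)=3$. Let $\alpha=\frac1q-\frac12\geq0$, with the
convention $0^{0}=1$, and define $g_{j}$ by the factorisation
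\[
|\hat f_{j}|=\langle k\rangle^{-s}\,b_{j}(k)^{\alpha}\,\hat g_{j}\quad\text{on }Q_{k},
\]
taking $\hat g_{j}=0$ on $Q_{k}$ if $b_{j}(k)=0$. Then $\hat g_{j}\geq0$ and
$\|\Box_{k}g_{j}\|_{2}^{2}=b_{j}(k)$, whence $\|g_{j}\|_{2}=1$.

Suppose that $\xi_{j}\in Q_{k_{j}}$ and $\lambda(\xi)\in Q_{n}$. Then
$|k_{1}-k_{2}+k_{3}-n|\leq1$. Therefore
$\langle n\rangle\lesssim\langle k_{1}\rangle\langle k_{2}\rangle\langle k_{3}\rangle$ and
$b_{1}(k_{1})b_{2}(k_{2})b_{3}(k_{3})\leq B(n)$. Since $s,\alpha\geq0$, it follows that
\[
\langle n\rangle^{s}\prod_{j=1}^{3}|\hat f_{j}(\xi_{j})|
\lesssim B(n)^{\alpha}\prod_{j=1}^{3}\hat g_{j}(\xi_{j}).
\]
Write $\Lambda_{f}=\Lambda(f_{1},f_{2},f_{3})$ and $\Lambda_{g}=\Lambda(g_{1},g_{2},g_{3})$. By
\eqref{rep} and Lemma \ref{maj}, the last inequality implies
\[
\langle n\rangle^{s}\|\Box_{n}\Lambda_{f}\|_{L^{2}(\R^{2})}
\lesssim B(n)^{\alpha}\|\Box_{n}\Lambda_{g}\|_{L^{2}(\R^{2})}.
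\]
Now use the triangle inequality in $L_{t}^{2/q}$, then this bound with $\alpha q=1-\frac q2$, and
then H\"older's inequality in $n$:
\begin{align*}
\|\Lambda_{f}\|_{L^{2}(\R;M)}^{q}
&\leq\sum_{n}\langle n\rangle^{sq}\|\Box_{n}\Lambda_{f}\|_{L^{2}(\R^{2})}^{q}
\lesssim\sum_{n}B(n)^{1-\frac q2}\|\Box_{n}\Lambda_{g}\|_{L^{2}(\R^{2})}^{q}\\
&\leq\Big(\sum_{n}B(n)\Big)^{1-\frac q2}
\Big(\sum_{n}\|\Box_{n}\Lambda_{g}\|_{L^{2}(\R^{2})}^{2}\Big)^{\frac q2}
=3^{1-\frac q2}\|\Lambda_{g}\|_{L^{2}(\R^{2})}^{q}.
\end{align*}
The right side is $\lesssim1$ by \eqref{L2}.
\end{proof}

\subsection{From free waves to Duhamel integrals}

Given $T>0$, let $Y=L^{1}([-1,T];M)$, and for $h\in Y$ define
\[
Wh(t)=S(t)\int_{-1}^{t}h(\tau)\,d\tau,\qquad0\leq t\leq T.
\]
The interval $[-1,0)$ serves only to store the initial datum. Clearly $Wh\in C([0,T];M)$ and
\begin{equation}
\label{lin}
\sup_{0\leq t\leq T}\|Wh(t)\|_{M}\leq\|h\|_{Y}.
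\end{equation}

\begin{lemma}
\label{trans}
The operator $W$ maps $Y$ into $L^{6}([0,T]\times\R)$, and
\[
\big\|Wh_{1}\cdot\overline{Wh_{2}}\cdot Wh_{3}\big\|_{L^{1}([0,T];M)}
\leq KT^{1/2}\|h_{1}\|_{Y}\|h_{2}\|_{Y}\|h_{3}\|_{Y}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{str}, $Wh=\int_{-1}^{T}\one_{\{t\geq\tau\}}S(t)h(\tau)\,d\tau$ converges as a
Bochner integral in $L^{6}([0,T]\times\R)$. Multiplication is continuous from $(L^{6})^{3}$ to
$L^{2}$, so
\[
Wh_{1}\cdot\overline{Wh_{2}}\cdot Wh_{3}
=\int_{[-1,T]^{3}}\one_{\{t\geq\max_{j}\tau_{j}\}}\,
\Lambda\big(h_{1}(\tau_{1}),h_{2}(\tau_{2}),h_{3}(\tau_{3})\big)\,
d\tau_{1}\,d\tau_{2}\,d\tau_{3}.
\]
By Proposition \ref{tri} and the Cauchy--Schwarz inequality in $t$, the integrand has norm at
most $KT^{1/2}\prod_{j}\|h_{j}(\tau_{j})\|_{M}$ in $L^{1}([0,T];M)$. Integrate this bound in
$\tau_{1},\tau_{2},\tau_{3}$.
\end{proof}

\subsection{Existence of weak solutions in the extended sense}

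\begin{proof}[Proof of Theorem \ref{exist}]
Take $T=(24KR^{2})^{-2}$. For $\|u_{0}\|_{M}\leq R$ and $h\in Y$ define
\[
\Gamma_{u_{0}}h(t)=
\begin{cases}
u_{0}, & -1\leq t<0,\\
\pm iS(-t)\mathcal N(Wh)(t), & 0\leq t\leq T.
\end{cases}
\]
If $\|h\|_{Y},\|\tilde h\|_{Y}\leq2R$, then Lemma \ref{trans} yields
$\|\Gamma_{u_{0}}h\|_{Y}\leq R+8KT^{1/2}R^{3}\leq2R$ and
\begin{equation}
\label{contr}
\begin{aligned}
\|\Gamma_{u_{0}}h-\Gamma_{\tilde u_{0}}\tilde h\|_{Y}
&\leq\|u_{0}-\tilde u_{0}\|_{M}+12KT^{1/2}R^{2}\|h-\tilde h\|_{Y}\\
&=\|u_{0}-\tilde u_{0}\|_{M}+\tfrac12\|h-\tilde h\|_{Y}.
\end{aligned}
\end{equation}
Thus $\Gamma_{u_{0}}$ is a contraction of the closed ball of radius $2R$ in $Y$. Let $h$ be its
fixed point and put $u=Wh\in C([0,T];M)$. Then $\mathcal N(u)\in L^{1}([0,T];M)$ and
\[
u(t)=S(t)u_{0}\pm i\int_{0}^{t}S(t-\tau)\mathcal N(u)(\tau)\,d\tau,
\]
so $u$ solves \eqref{nls} in the sense of distributions. The Lipschitz bound follows from
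\eqref{contr}, applied to the two fixed points, and \eqref{lin}.

Finally, let $T_{N}$ be any sequence of Fourier cutoff operators. We have $T_{N}u=W(T_{N}h)$, and
$T_{N}h\to h$ in $Y$ by \eqref{cut}. By Lemma \ref{trans}, $\mathcal N(T_{N}u)\to|u|^{2}u$ in
$L^{1}([0,T];M)$, hence as distributions. So $u$ is a weak solution in the extended sense.
\end{proof}

\subsection{Unconditional uniqueness}

Modulation spaces play no part in the main step.

\begin{proposition}
\label{L3}
Two distributional solutions $u,v\in C([0,T];L^{2}(\R))\cap L^{3}([0,T]\times\R)$ of
\eqref{nls} with the same initial datum are equal.
\end{proposition}

\begin{proof}
Let $z=u-v$ and $F=\mathcal N(u)-\mathcal N(v)\in L^{1}([0,T]\times\R)$. Since
$L^{1}(\R)\subset H^{-2}(\R)$, the equation shows that $S(-t)z(t)$ is absolutely continuous in
$H^{-2}(\R)$, with derivative $\pm iS(-t)F(t)$. Hence
$z(t)=\pm i\int_{0}^{t}S(t-\tau)F(\tau)\,d\tau$, and \eqref{disp} gives
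\begin{equation}
\label{vol}
\varphi(t):=\|z(t)\|_{\infty}\leq\int_{0}^{t}(t-\tau)^{-1/2}\|F(\tau)\|_{1}\,d\tau .
\end{equation}
In particular $\varphi\in L^{1}(0,T)$. Next, $|F|\leq\frac32(|u|^{2}+|v|^{2})|z|$ implies
$\|F(\tau)\|_{1}\leq A\varphi(\tau)$, where
$A=\frac32\sup_{t}(\|u(t)\|_{2}^{2}+\|v(t)\|_{2}^{2})$. Multiplying \eqref{vol} by $e^{-\mu t}$,
$\mu>0$, and integrating, we obtain
\[
\int_{0}^{T}e^{-\mu t}\varphi(t)\,dt
\leq A\sqrt{\pi/\mu}\int_{0}^{T}e^{-\mu t}\varphi(t)\,dt<\infty .
\]
For $\mu>\pi A^{2}$ this forces $\varphi=0$ almost everywhere, so $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
In each of the three cases $M\hookrightarrow L^{3}(\R)$. For $(q,s)=(2,\frac16)$ this is the
Sobolev embedding of $H^{1/6}(\R)$. In the other two cases, the Hausdorff--Young and H\"older
inequalities give
\[
\|f\|_{3}\lesssim\|\hat f\|_{3/2}\leq\Big(\sum_{k}\|\Box_{k}f\|_{2}^{3/2}\Big)^{2/3}
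\lesssim\|f\|_{M}.
\]
The last step uses $\ell^{q}\subset\ell^{3/2}$ if $q\leq\frac32$. If $q>\frac32$, it uses
$\langle k\rangle^{-s}\in\ell^{\rho}$ with $\frac1\rho=\frac23-\frac1q<s$.

Let $u\in C([0,T];M)$ be a weak solution in the extended sense. By \eqref{cut} and the
embedding, $T_{N}u\to u$ in $L^{3}([0,T]\times\R)$, so $\mathcal N(T_{N}u)\to|u|^{2}u$ in
$L^{1}([0,T]\times\R)$. Thus $u$ is an ordinary distributional solution. It lies in the class of
Proposition \ref{L3}, and is therefore determined by $u_{0}$.
\end{proof}

\begin{remark}
By Lemma \ref{trans}, the solution of Theorem \ref{exist} belongs to $L^{2}\cap L^{6}$, hence to
$L^{3}$, on $[0,T]\times\R$. So for all $1\leq q\leq2$ and $s\geq0$ it is the only
distributional solution in $C([0,T];L^{2}(\R))\cap L^{3}([0,T]\times\R)$.
\end{remark}

\end{document}
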